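\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dir}{dir}

\begin{document}

\title{Optimal Dynamic Regret with Bounded Violation for Distributed Online Optimization with Coupled Inequality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies distributed online convex optimization with coupled inequality constraints over time-varying unbalanced networks. Existing algorithms for this problem have a dynamic regret bound that is linear in the path variation of the benchmark, and a constraint violation bound of order at least $\sqrt T$. Two algorithms are developed here. Both attain the minimax optimal regret $O(\sqrt{T(1+P_T)})$ against every feasible sequence of path length $P_T$, and both keep the violation bounded by a constant. Neither is given $T$, $P_T$, or any parameter of the network. The first is a push-sum subgradient method and works under the assumptions of Li, Yi, and Xie. The second uses the agents' indices and heavier local computation. It needs no Slater condition, its constants are polynomial in the network parameters, and its violation stays bounded even when slack in one round may not offset excess in another.
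\end{abstract}

\section{Introduction}

In power systems, wireless networks and electric vehicle charging, a group of agents draws on common resources. Each agent knows only its own cost and consumption and talks only to its neighbors, while the resource limits apply to the total consumption. Such limits are called coupled inequality constraints.

When the costs change and are revealed only after each decision, an algorithm is judged by its regret over a horizon $T$ \cite{zinkevich}. For a single decision maker, the minimax regret against benchmark sequences of path length $P_T$ is of order $\sqrt{T(1+P_T)}$ \cite{ader}, and the analogue for weighted path lengths was determined in \cite{zhao}. With fixed inequality constraints, $O(\sqrt T)$ static regret has been combined with bounded violation in \cite{yu,guo}, and with feasibility in every round in \cite{polyak}. The optimal dynamic regret was combined with $O(\sqrt T)$ violation in \cite{yi21}. In all of these methods, one agent has access to the entire constraint function.

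Much less is known over networks. Lee and Zavlanos \cite{lee} obtained $O(\sqrt T)$ static regret and violation on balanced graphs, assuming that their multipliers stay bounded. Li, Yi, and Xie \cite{li} removed this assumption and allowed unbalanced graphs. Under Slater's condition, they proved dynamic regret $O(T^{1/2+2\kappa}+V_T)$ and violation $O(T^{1-\kappa/2})$ for $\kappa\in(0,1/4)$, where $V_T\le\sqrt T P_T$ is the $\sqrt t$-weighted path length of the optimal decisions. They asked whether the optimal centralized bounds can be attained \cite[Remark 4]{li}. To our knowledge, the best bounds for their setting are those of Wang, Zhu, Sou, and Lu \cite{dust}: regret $O(\sqrt T+V_T)$, with violation $O(T^{3/4})$ in general and $O(\sqrt T)$ under strict feasibility. Violation $O(\sqrt T)$ has also been reached in more general models, namely with time-varying constraints on balanced graphs \cite{yi20}, where the regret is $O(\sqrt T(1+P_T))$, and with nonseparable functions \cite{pan}.

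This paper answers the question of \cite{li} affirmatively. Its contributions are as follows.
\begin{enumerate}
\item Under the assumptions of \cite{li}, a push-sum algorithm with messages of $3m+4$ numbers, where $m$ is the number of constraints, has violation $O(1)$ and regret $O(\sqrt T+T^{1/4}\sqrt{V_T})$. More generally, it attains the optimal bounds of \cite{ader,zhao} for all feasible benchmark sequences and all weights at once (Theorem \ref{t1}).
\item If each agent knows its own index, the same regret is attained with no constraint qualification, and the sum of the violations of the individual rounds is $O(1)$. A constraint that holds strictly at some feasible point is violated in only $O(1)$ rounds. The constants are polynomial in the network parameters, whereas those in \cite{li,dust} are exponential (Theorem \ref{t2}).
\item For time-invariant costs, the rates $O(T^{-1/6})$ of \cite{li} become $O(T^{-1/2})$ for the cost and $O(T^{-1})$ for the constraints (Corollary \ref{c2}).
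\end{enumerate}

Section II collects preliminaries and states the problem. Section III gives the algorithms and their guarantees, Section IV illustrates them, and Section V concludes. The main proofs are in the Appendix.

{\em Notations:} Let $[N]=\{1,\ldots,N\}$, and let $col(\cdot)$ stack vectors. The Euclidean norm is $\|\cdot\|$, and $\|y\|_H=\sqrt{y^\top Hy}$ for $H\succ0$. The $l$-th entry of $y$ is $\{y\}_l$, and $\mathbf 1$ is the vector of ones. Inequalities, maxima and the positive part $[y]_+$ are taken entrywise. $P_Y$ is the projection onto $Y$. As in \cite{li}, $O_+(\cdot)$ denotes a one-sided upper bound.

\section{Preliminaries}

\subsection{Graph Theory}

In round $t\ge1$ the agents communicate once over a directed graph $([N],\mathcal E_t)$ that contains all self-loops. Agent $i$ hears the agents in $\mathcal N_{i,t}^+=\{j:(j,i)\in\mathcal E_t\}$. The weight $a_{ij,t}$ is positive if $j\in\mathcal N^+_{i,t}$ and zero otherwise.

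\begin{assumption}\label{a1}
There are $a>0$ and an integer $Q\ge1$ such that, for all $t$:
\begin{enumerate}
\item every positive weight $a_{ij,t}$ is at least $a$;
\item $\sum_{i}a_{ij,t}=1$ for all $j$;
\item the graph $([N],\mathcal E_t\cup\cdots\cup\mathcal E_{t+Q-1})$ is strongly connected.
\end{enumerate}
\end{assumption}

Put $\Delta:=NQ$. A message that all agents keep forwarding reaches a new agent every $Q$ rounds. Hence, if it is created during round $t$, all agents have it at the start of round $t+\Delta$.

\subsection{Optimization Theory}

For $y\in\R^m$ let $\psi(y):=\|[y]_+\|$. Let $\dir(y):=[y]_+/\psi(y)$, with $\dir(y):=0$ if $\psi(y)=0$. The function $\psi$ is nondecreasing, subadditive and $1$-Lipschitz, and $\psi(y)=\dir(y)^\top y$. Therefore
\begin{equation}
\dir(\hat y)^\top y\ge\psi(y)-2\|\hat y-y\|. \label{dir1}
\end{equation}
If $\psi(y)>0$, then
\begin{equation}
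\|\dir(\hat y)-\dir(y)\|\le\frac{2\|\hat y-y\|}{\psi(y)},\qquad
\psi(y+v)\le\psi(y)+\dir(y)^\top v+\frac{\|v\|^2}{2\psi(y)}, \label{dir2}
\end{equation}
where the second inequality follows from $\psi(y+v)\le\|[y]_++v\|$.

Three classical results will be used.
\begin{itemize}
\item {\em Hoffman's bound} \cite{hoffman}. For a linear map $A$ from a Euclidean space to $\R^p$, there is $C_A$ such that every $d$ is within distance $C_A\|[Ad]_+\|$ of the cone $\{d':Ad'\le0\}$.
\item {\em Pr\'ekopa's theorem} \cite{prekopa}. Integrating a log-concave function over some of its variables gives a log-concave function of the others.
\item {\em Log-concave tails} \cite[Section 5]{lv}. A real random variable $\xi$ with a log-concave density, mean $0$ and variance $1$ satisfies $\Pr(|\xi|>r)\le e^{1-r}$ for all $r>0$.
\end{itemize}
The tail bound and H\"older's inequality $1\le(\E|\xi|)^{2/3}(\E\xi^4)^{1/3}$ give an absolute constant $c_0>0$ such that every such $\xi$ satisfies
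\begin{equation}
\E\big[(1+\xi^4)e^{|\xi|/2}\big]\le1/c_0,\qquad \E|\xi|\ge c_0. \label{mom}
\end{equation}

\subsection{Problem Formulation}

Agent $i$ privately knows a set $X_i\subset\R^{n_i}$ and a function $g_i:\R^{n_i}\to\R^m$. In round $t$ it plays $x_{i,t}\in X_i$, and then observes one subgradient $c_{i,t}\in\partial f_{i,t}(x_{i,t})$ of its cost. For $x=col(x_1,\ldots,x_N)\in X:=\prod_iX_i$, write
\[
f_t(x):=\sum_{i=1}^Nf_{i,t}(x_i),\qquad g(x):=\sum_{i=1}^Ng_i(x_i),\qquad \mathcal X:=\{x\in X:g(x)\le0\}.
\]

\begin{assumption}\label{a2}
The sets $X_i$ are convex and compact, and $\mathcal X\neq\emptyset$. The functions $f_{i,t}$ and the entries of $g_i$ are convex on $\R^{n_i}$. The subgradients of $f_{i,t}$ at points of $X_i$ have norm at most $C_f$.
\end{assumption}

\begin{assumption}[Slater's condition]\label{a3}
There is $x^\circ\in\mathcal X$ in the relative interior of $X$ such that $\{g(x^\circ)\}_l<0$ for every entry $l$ of $g$ that is not affine.
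\end{assumption}

All three assumptions are made in \cite{li}. Assumption \ref{a3} permits linear equality constraints. Let $\partial g_i(z)$ be a matrix whose columns are subgradients of the entries of $g_i$ at $z$. By compactness, $\partial g_i$ is bounded and $g_i$ is Lipschitz on $X_i$. Define
\[
D:=1+\sum_{i=1}^N\operatorname{diam}X_i,\qquad \beta:=1+\sum_{i=1}^N\max_{X_i}\|g_i\|.
\]

Let $x_t=col(x_{1,t},\ldots,x_{N,t})$. The {\em dynamic regret} against a sequence $u=(u_t)$ in $\mathcal X$, the {\em constraint violation}, and the {\em hard constraint violation} are
\[
Reg(T,u):=\sum_{t=1}^T\big(f_t(x_t)-f_t(u_t)\big),\qquad
Reg^c(T):=\psi\Big(\sum_{t=1}^Tg(x_t)\Big),\qquad
Reg^h(T):=\sum_{t=1}^T\psi(g(x_t)).
\]
Clearly $Reg^c(T)\le Reg^h(T)$. The metrics of \cite{li,dust} are $Reg^c(T)$ and $Reg(T):=Reg(T,x^*)$, where $x_t^*$ minimizes $f_t$ over $\mathcal X$. For $\gamma\in[0,1)$ put
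\begin{equation}
V_T^\gamma(u):=\sum_{t=1}^{T-1}t^\gamma\sum_{i=1}^N\|u_{i,t+1}-u_{i,t}\|,\qquad
\mathcal R_T^\gamma(u):=\sqrt T+\sqrt{\frac{T^{1-\gamma}V_T^\gamma(u)}{1-\gamma}}. \label{R}
\end{equation}
The path length is $P_T(u):=V_T^0(u)$, and $V_T:=V_T^{1/2}(x^*)$. Each inner sum in (\ref{R}) is at most $D$, so the Cauchy-Schwarz inequality gives
\begin{equation}
P_T(u)\le\Big(V_T^\gamma(u)\,D\sum_{t=1}^Tt^{-\gamma}\Big)^{1/2}\le\sqrt D\,\mathcal R_T^\gamma(u). \label{PR}
\end{equation}
The goal is regret $O(\mathcal R_T^\gamma(u))$ with bounded violation.

\section{Main Results}

Both algorithms rely on one local routine. It is the mixture of gradient methods of \cite{ader}, with a charge for movement in the spirit of \cite{sader,scream}. Given a compact convex set $Y$ and $\lambda\ge1$, the {\em learner} $\mathcal A(Y,\lambda)$ outputs in its $t$-th step a point $z_t\in Y$ and a {\em speed} $\sigma_t$, and then receives a vector $\ell_t$. Its steps are grouped into epochs $\{n,\ldots,2n-1\}$ with $n=1,2,4,\ldots$. In such an epoch, for each integer $j\ge0$ with $\eta_j:=2^j/\sqrt n\le1$, it picks any $\zeta_{j,n}\in Y$ and sets
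\begin{align*}
\zeta_{j,t+1}&=P_Y(\zeta_{j,t}-\eta_j\ell_t),&
p_{j,t}&\propto2^{-j}\exp\Big(-\frac1{\lambda\sqrt n}\sum_{s=n}^{t-1}(\ell_s^\top\zeta_{j,s}+\lambda\eta_j)\Big),\\
z_t&=\sum_jp_{j,t}\zeta_{j,t},&
\sigma_t&=\max\Big\{\sum_jp_{j,t}\eta_j,\ \frac1{t-n+1},\ \frac1{2n-t}\Big\},
\end{align*}
where $\sum_jp_{j,t}=1$. Lemma \ref{l2} shows that $z_t$ moves by $O(\sigma_t)$ per step, and that the learner has optimal regret even after paying $\lambda\sigma_t$ in every step. This payment will cover the errors caused by the network.

The first algorithm keeps the push-sum tracking of the constraint used in \cite{li}, and adds three devices.

Firstly, the agents do not try to agree on a multiplier. Each proposes a multiplier $\nu_{i,t}$ for the penalty $\rho\,\psi(g(\cdot))$, and uses multipliers $\mu_{i,t}$ whose {\em running sum} follows the running sum of the average proposal. After summation by parts, disagreement costs only a multiple of the movement.

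Secondly, accumulated violation is repaid separately. An agent that finds it too large raises an alarm. For a while, all agents then play a best response to its direction, as in Blackwell's approachability strategy \cite{blackwell}.

Thirdly, the right penalty level $\rho$ depends on unknown constants. The agents therefore track the violation and the part of the regret that the learners do not cover, and double $\rho$ when either is too large.

\begin{algorithm}[ht]
\caption{Push-sum with repayment (agent $i$, round $t$)}
\begin{algorithmic}[1]
\REQUIRE $\rho_{i,1}=1$, $\alpha_{i,1}=-\infty$, $w_{i,0}=1$, and $y_{i,0},\xi_{i,0},\hat g_{i,0},\hat M_{i,0},\hat S_{i,0}$ all zero.
\STATE If $t=1$ or $\rho_{i,t}>\rho_{i,t-1}$, start a new learner $\mathcal A(X_i,\rho_{i,t})$. Read the learner's output $(z_{i,t},\sigma_{i,t})$.
\STATE If $t\le\alpha_{i,t}+\rho_{i,t}$, {\em repay}: play a point $x_{i,t}\in X_i$ that minimizes $\dir(\hat S_{i,t-1})^\top g_i$ over $X_i$ up to an error $1/\rho_{i,t}$. Otherwise play $x_{i,t}=z_{i,t}$. Observe $c_{i,t}$.
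\STATE Compute the following, and give $\ell_{i,t}$ to the learner:
\begin{align*}
\nu_{i,t}&=\rho_{i,t}\dir(\hat g_{i,t-1}),&
\mu_{i,t}&=\Big[\hat M_{i,t-1}-\sum_{s<t}\mu_{i,s}\Big]_+,\\
\ell_{i,t}&=\big(c_{i,t}+\partial g_i(z_{i,t})\mu_{i,t}\big)/\rho_{i,t},&
\phi_{i,t}&=c_{i,t}^\top(x_{i,t}-z_{i,t})-\mu_{i,t}^\top g_i(z_{i,t})-\rho_{i,t}^2\sigma_{i,t}.
\end{align*}
\STATE Put $\xi_{i,t}=col\big(g_i(z_{i,t}),\sum_{s\le t}\nu_{i,s},\sum_{s\le t}g_i(x_{i,s}),\sum_{s\le t}\phi_{i,s}\big)$ and update
\begin{equation}
w_{i,t}=\sum_ja_{ij,t}w_{j,t-1},\qquad y_{i,t}=\sum_ja_{ij,t}(y_{j,t-1}+\xi_{j,t}-\xi_{j,t-1}). \label{ps}
\end{equation}
Set $col(\hat g_{i,t},\hat M_{i,t},\hat S_{i,t},\hat E_{i,t})=y_{i,t}/w_{i,t}$.
\STATE If $\psi(\hat S_{i,t})>\rho_{i,t}^2$, {\em raise an alarm}: set $\alpha_{i,t+1}=t$. Otherwise set $\alpha_{i,t+1}=\max_{j\in\mathcal N_{i,t}^+}\alpha_{j,t}$.
\STATE Set $\rho_{i,t+1}=\max_{j\in\mathcal N_{i,t}^+}\rho_{j,t}$. If $\psi(\hat S_{i,t})>\rho_{i,t}^3$ or $\hat E_{i,t}>\rho_{i,t}^4$, replace it by $\max\{\rho_{i,t+1},2\rho_{i,t}\}$.
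\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t1}
Under Assumptions \ref{a1}--\ref{a3}, there is a constant $C$, depending only on $N,Q,a,C_f$ and the $X_i,g_i$, such that Algorithm 1 satisfies
\[
Reg(T,u)\le C\,\mathcal R_T^\gamma(u),\qquad Reg^c(T)\le C
\]
for all $T\ge1$, all $\gamma\in[0,1)$ and all sequences $u$ in $\mathcal X$.
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

\begin{remark}
For $\gamma=0$ the regret bound is $O(\sqrt{T(1+P_T(u))})$. The problem contains centralized online optimization: take $g_i\equiv-\mathbf 1$ and let only one agent have nonzero costs. By the lower bounds of \cite{ader} for $\gamma=0$ and of \cite{zhao} for fixed $\gamma\in(0,1)$, the order $\mathcal R^\gamma_T$ therefore cannot be improved. These lower bounds concern the worst benchmark of a given variation, and no lower bound is claimed for the particular benchmark $x^*$.
\end{remark}

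\begin{remark}
Algorithm 1 uses no identifiers and no global constants. The learner makes $O(\log t)$ projections onto $X_i$ per round. A repayment can be computed by $O(\rho_{i,t}^2)$ projected subgradient steps, and the proof shows that $\rho_{i,t}$ is bounded. The constant $C$ inherits the exponential dependence of push-sum on $NQ$.
\end{remark}

Theorem \ref{t1} uses Slater's condition, and it lets later rounds make up for earlier ones. The second algorithm removes both restrictions. It gives each agent a budget $v_i\in\R^m$, and the agent plays the point nearest to its learner's output that satisfies $g_i(x_i)\le v_i$. The distance moved is charged to the learner, as in the reduction of \cite{co}. The budgets follow an interior-point path by one Newton step per iteration. Barriers were used for decomposition in \cite{ns,tran} and for feasible resource allocation in \cite{wu}, in each case with fixed costs. Here a weighted version of the entropic barrier \cite{be} is placed on the budgets, which leads to estimates that do not depend on the shape of $\mathcal X$.

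For $z\in\R^{n_i}$ and $v\in\R^m$, let
\[
d_i(z,v):=\min\{\|x-z\|:x\in X_i,\ g_i(x)\le v\}.
\]
This is finite for $v\in\Omega_i:=g_i(X_i)+\R^m_+$, and is $+\infty$ otherwise. It is jointly convex, it is $1$-Lipschitz in $z$ for $v\in\Omega_i$, and it is at most $D$ on $X_i\times\Omega_i$. For $\tau>0$ and $\mu\in\R^m$ with $\mu>0$, define
\begin{equation}
Z_i(z):=\int_{\Omega_i}e^{-\mu^\top v-d_i(z,v)/\tau}dv,\qquad
\pi_i(v):=\frac{e^{-\mu^\top v-d_i(z,v)/\tau}}{Z_i(z)}. \label{gibbs}
\end{equation}
The set $\Omega_i$ is convex, bounded below and has interior points. Thus $\pi_i$ is a log-concave density, with mean $\bar v_i$ and covariance $\Sigma_i\succ0$. By Pr\'ekopa's theorem, $-\tau\ln Z_i$ is convex. Let $s_i$ be a subgradient of it at $z$.

It is convenient to add a fictitious agent $0$ with $X_0=\{0\}$, $g_0=0$ and $z=0$, simulated by agent $1$. For it, $\{\bar v_0\}_l=1/\{\mu\}_l$ and $\Sigma_0=\operatorname{diag}(\mu)^{-2}$. With the absolute constant $C_1$ of Lemma \ref{l4}, put
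\[
\delta:=\frac1{5C_1},\qquad K:=\frac{25ND^2}{\delta^2}.
\]
Algorithm 2 works in blocks of $L$ rounds and uses a guess $F$ for $C_f$.

\begin{algorithm}[ht]
\caption{Budget path-following (iteration $k=1,2,\ldots$)}
\begin{algorithmic}[1]
\REQUIRE $\mu^1=\mathbf 1/\beta$. Each agent $i\in[N]$ starts a learner $\mathcal A(X_i,13NmK)$ and sets $\bar c_i^0=0$.
\STATE If $k\ge2$, agent $i$ gives $\ell_i^{k-1}=\bar c_i^{k-2}+4s_i^{k-1}$ to its learner. It reads the output $(z_i^k,\sigma_i^k)$. Put $\tau^k=K\max_{i\in[N]}\sigma_i^k$.
\STATE Each agent $i=0,\ldots,N$ computes $\bar v_i^k,\Sigma_i^k,s_i^k$ from (\ref{gibbs}) at $(z_i^k,\tau^k,\mu^k)$.
\STATE With $b^1:=\sum_{i=0}^N\bar v_i^1$, put
\[
H^k=\sum_{i=0}^N\Sigma_i^k,\quad r^k=\sum_{i=0}^N\bar v_i^k-b^k,\quad h^k=(H^k)^{-1}r^k,\quad
\mu^{k+1}=\mu^k+h^k,\quad b^{k+1}=\Big[b^k-\frac{\delta^2}{\sqrt m}\bar v_0^k\Big]_+.
\]
\STATE Agent $i$ computes the projection $x_i^k$ of $z_i^k$ onto $\{x\in X_i:g_i(x)\le\bar v_i^k-\Sigma_i^kh^k\}$.
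\STATE Agent $i$ plays $x_i^k$ throughout block $k$, and then sets $\bar c_i^k=\frac1{LF}\sum_{t\in\text{block }k}c_{i,t}$.
\end{algorithmic}
\end{algorithm}

Over the network, sums and maxima are formed by a token that visits the agents in the order $1,2,\ldots,N,1$. The token has a serial number and an addressee, and every agent forwards the token with the largest serial number it has seen. The addressee enters its contribution, increases the serial number and addresses the token to the next agent. A lap thus takes at most $N\Delta$ rounds. The value of $N$ need not be known. Agents forward the largest index they have seen, use it as $N$, stamp tokens with it and discard tokens with a smaller stamp, and agent $1$ begins anew whenever its value grows. This stops by round $\Delta+1$. An initial lap then computes $D$ and $\beta$.

The remaining time is divided into {\em runs}, with growing timeouts as in \cite{dls}. Initially $L=F=1$. A run that starts in round $t_0$ executes Algorithm 2 from scratch, and its block $k\ge0$ consists of the rounds $t_0+kL,\ldots,t_0+(k+1)L-1$. The token carries $D,\beta,L,F,t_0$ and $k$. Agent $1$ launches Steps 1--4 of iteration $k$ in the first round of block $k-1$. They take three laps: one finds $\tau^k$, one hands out $(\tau^k,\mu^k)$ and collects the sums for Step 3, and one hands out $h^k$. A run can end in two ways.
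\begin{itemize}
\item If an agent reports in the first lap that it has seen a subgradient of norm larger than $F$, then after that lap agent $1$ doubles $F$ and starts a new run.
\item If the third lap ends after block $k-1$, then agent $1$ doubles $L$ and starts a new run.
\end{itemize}
An agent that has no decision for the current round plays any point of $X_i$.

\begin{theorem}\label{t2}
Let Assumptions \ref{a1}.3 and \ref{a2} hold, and let each agent know its index. There is a constant $C$, bounded by a polynomial in $N,Q,m,D,\beta,C_f$, such that Algorithm 2, implemented as above, satisfies
\[
Reg(T,u)\le C\,\mathcal R_T^\gamma(u),\qquad Reg^c(T)\le Reg^h(T)\le C
\]
for all $T\ge1$, all $\gamma\in[0,1)$ and all sequences $u$ in $\mathcal X$. Moreover, if $\{g(x)\}_l=-\epsilon<0$ for some $x\in\mathcal X$, then $\{g(x_t)\}_l>0$ in at most $C(1+\ln^2(\beta/\epsilon))$ rounds.
\end{theorem}
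\begin{proof}
See Appendix C.
\end{proof}

\begin{remark}
The messages of Algorithm 2 consist of $O(m^2)$ numbers. No decision, subgradient, set or function is transmitted, and $C$ does not depend on the dimensions $n_i$. In exchange, agent $1$ acts as a leader, and the $m$-dimensional integrals in Step 2 are assumed to be computed exactly. Theorem \ref{t2} thus determines what is achievable with bounded messages, while Algorithm 1 is much cheaper to run.
\end{remark}

In terms of the metrics of \cite{li}, the two theorems give the following.

\begin{corollary}\label{c1}
In Theorem \ref{t1} or \ref{t2}, $Reg(T)=O_+(\sqrt T+T^{1/4}\sqrt{V_T})$ and $Reg^c(T)=O(1)$.
\end{corollary}
\begin{proof}
Take $u=x^*$ and $\gamma=1/2$.
\end{proof}

Since $2T^{1/4}\sqrt{V_T}\le\sqrt T+V_T$, this regret bound is never worse in order than those of \cite{li,dust}. It is sublinear whenever $V_T=o(T^{3/2})$, while theirs require $V_T=o(T)$. Note that $V_T=O(T^{3/2})$ always holds.

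\begin{corollary}\label{c2}
In Theorem \ref{t1} or \ref{t2}, let $f_t=f$ for all $t$, and put $\bar x_T=\frac1T\sum_{t=1}^Tx_t$. Then
\[
f(\bar x_T)-\min_{\mathcal X}f=O_+(T^{-1/2}),\qquad\|[g(\bar x_T)]_+\|=O(T^{-1}).
\]
\end{corollary}
\begin{proof}
Take $u$ constant and equal to a minimizer, and use the convexity of $f$ and $g$.
\end{proof}

\section{Examples}

This section gives two analytical illustrations. No simulations are reported.

In the vehicle charging problem of \cite{li}, $x_i$ is the charging profile of vehicle $i$, the costs are linear, and $g(x)$ is the total load minus the capacity of the grid. The best overload bound of \cite{li} is just above $T^{7/8}$, and that of \cite{dust} is $\sqrt T$. With Algorithm 1, the accumulated overload does not grow with $T$. If some schedule leaves spare capacity in every constraint, then Algorithm 2 overloads the grid in only a bounded number of rounds, whatever the prices are.

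For a problem without Slater's condition, let $N=2$, let
\[
X_{1},X_2=\{(p,q,r):p^2+(q\mp1)^2\le1,\ 0\le r\le1\}
\]
be two tangent cylinders, and impose $x_1=x_2$ through $g(x)=col(x_1-x_2,x_2-x_1)$. The feasible points are $x_1=x_2=(0,0,r)$. For $|p|\le1$, the points $x_1,x_2=(p,\pm p^2,r)$ have violation $2p^2$ but lie at distance at least $|p|$ from $\mathcal X$. Hence the cost $\{x_1\}_1$ has no Lagrange multiplier, and no penalty $\rho\,\psi(g(\cdot))$ is exact. Theorem \ref{t2} still gives optimal regret with bounded hard violation.

\section{Conclusion}

This paper has shown that the optimal centralized dynamic regret is attainable, with bounded violation of the coupled constraints, over time-varying unbalanced networks. Under Slater's condition, a push-sum subgradient method suffices. With indexed agents and exact local integration, no constraint qualification is needed and even the hard violation is bounded. It remains open whether the guarantees of Theorem \ref{t2} can be obtained with the light computations of Algorithm 1, and what the best dependence on $N$, $Q$ and $m$ is.

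\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Useful Lemmas}

The first lemma is the perturbed push-sum estimate of \cite[Lemma 1]{no}. See \cite[Lemma 2]{li} for its statement under Assumption \ref{a1}.

\begin{lemma}\label{l1}
Under Assumption \ref{a1}, there are $\Gamma>0$ and $\theta\in(0,1)$, depending only on $N,Q,a$, with the following property. For any scalar signals $\xi_{i,t}$, the recursion (\ref{ps}) with $w_{i,0}=1$ and $y_{i,0}=\xi_{i,0}=0$ satisfies
\[
\Big|\frac{y_{i,t}}{w_{i,t}}-\frac1N\sum_{j}\xi_{j,t}\Big|\le\Gamma\sum_{s=1}^t\theta^{t-s}\sum_{j}|\xi_{j,s}-\xi_{j,s-1}|.
\]
\end{lemma}

\begin{lemma}\label{l2}
Let $\operatorname{diam}Y\le D$ and $\|\ell_t\|\le G$ for all $t$, where $D,G\ge1$. Then $\mathcal A(Y,\lambda)$ satisfies
\begin{equation}
t^{-1/2}\le\sigma_t\le1,\qquad\|z_{t+1}-z_t\|\le3GD^2\sigma_t,\qquad\Big|\frac1{\sigma_{t+1}}-\frac1{\sigma_t}\Big|\le2GD. \label{slow}
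\end{equation}
Moreover, there is an absolute constant $C_0$ such that, for all $T$, all $\gamma\in[0,1)$ and all sequences $u$ in $Y$,
\begin{equation}
\sum_{t=1}^T\big(\ell_t^\top(z_t-u_t)+\lambda\sigma_t\big)\le C_0\lambda G^2D^2\,\mathcal R_T^\gamma(u), \label{learn}
\end{equation}
where $\mathcal R_T^\gamma$ is defined by (\ref{R}) with $N=1$.
\end{lemma}
\begin{proof}
See Appendix D.
\end{proof}

\begin{lemma}\label{l3}
Under Assumptions \ref{a2} and \ref{a3}, there is $\varepsilon>0$ such that $\min_{x\in X}\dir(S)^\top g(x)\le-\varepsilon$ for every nonnegative linear combination $S$ of points of $g(X)$ with $\psi(S)>0$.
\end{lemma}
\begin{proof}
See Appendix E.
\end{proof}

\begin{lemma}\label{l4}
There is an absolute constant $C_1\ge1$ such that the following holds under Assumption \ref{a2}. Fix $i\in\{0,\ldots,N\}$, $z\in X_i$, $\tau>0$ and $\mu>0$. Let $\bar v,\Sigma,s$ be given by (\ref{gibbs}), and let $\bar d$ be the mean of $d_i(z,\cdot)$ under $\pi_i$.
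\begin{enumerate}
\item[(a)] $\|s\|\le1$, and $s^\top(z-u)\ge\bar d+\tau\mu^\top(\bar v-g_i(u))-m\tau$ for all $u\in X_i$.
\item[(b)] $\tau\|\mu\|_\Sigma\le C_1(m\tau+\bar d)$.
\item[(c)] If $\|h\|_\Sigma\le1/C_1$, then $d_i(z,\bar v-\Sigma h)\le2\bar d$. In particular, $\bar v-\Sigma h\in\Omega_i$.
\item[(d)] Let $\bar v',\Sigma'$ correspond to parameters $(z',\tau',\mu+h)$ with $\tau'>0$ and $\mu+h>0$. If $\|h\|_\Sigma\le1/C_1$ and $|d_i(z',v)/\tau'-d_i(z,v)/\tau|\le\kappa\le1/C_1$ on $\Omega_i$, then
\[
\|\bar v'-\bar v+\Sigma h\|_{\Sigma^{-1}}\le C_1(\|h\|_\Sigma^2+\kappa),\qquad\Sigma'\succeq\Sigma/2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix F.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Here $C$ denotes constants that may change from line to line and depend only on the data listed in the theorem. In particular, they depend neither on time nor on the levels $\rho_{i,t}$. Write
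\[
col(\bar g_t,M_t,S_t,E_t):=\frac1N\sum_i\xi_{i,t},\qquad\bar\nu_t:=\frac1N\sum_i\nu_{i,t},\qquad\rho_t:=\max_i\rho_{i,t}.
\]
All levels are powers of two, $\rho_{t+1}\in\{\rho_t,2\rho_t\}$, and $\rho_{i,t+\Delta}\ge\rho_t$. Hence $\rho_t\le2^\Delta\rho_{i,t}$.

{\bf Part 1: Bounds in terms of the level.} Lemma \ref{l1}, applied entrywise, gives
\begin{equation}
\|\hat S_{i,t}-S_t\|\le C,\qquad\|\hat M_{i,t}-M_t\|\le C\rho_t. \label{track}
\end{equation}
By induction, $\sum_{s\le t}\mu_{i,s}=\max_{0\le s<t}\hat M_{i,s}$. Since $M_t=\sum_{s\le t}\bar\nu_s$ is nondecreasing and $\|\bar\nu_t\|\le\rho_t$, it follows that
\begin{equation}
\Big\|\sum_{s\le t}(\mu_{i,s}-\bar\nu_s)\Big\|\le C\rho_t,\qquad\|\mu_{i,t}\|\le C\rho_t. \label{cum}
\end{equation}
Summation by parts then gives, for all $p\le q$ and all points $u_{i,t}\in X_i$,
\begin{equation}
\Big|\sum_{t=p}^q(\mu_{i,t}-\bar\nu_t)^\top g_i(u_{i,t})\Big|\le C\rho_q\Big(1+\sum_{t=p}^{q-1}\|u_{i,t+1}-u_{i,t}\|\Big). \label{abel}
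\end{equation}
By (\ref{cum}) and $\rho_t\le2^\Delta\rho_{i,t}$, one has $\|\ell_{i,t}\|\le C$, so Lemma \ref{l2} applies to every learner with $G=C$. Also $-C\rho_t^2\le\phi_{i,t}\le C\rho_t$, and therefore
\begin{equation}
|\hat E_{i,t}-E_t|\le C\rho_t^2,\qquad E_t-E_{t-1}\le C\rho_t,\qquad\|S_t-S_{t-1}\|\le C. \label{inc}
\end{equation}

We claim that, for all $t$,
\begin{equation}
\psi(S_t)\le\rho_t^3+C\rho_t,\qquad E_t\le\rho_t^4+C\rho_t^2. \label{apriori}
\end{equation}
Let $s\le t$ be the last round with $\rho_{s+1}=\rho_s$. In that round the test in Step 6 fails for an agent of level $\rho_s$, so (\ref{apriori}) holds at time $s$ by (\ref{track}) and (\ref{inc}). If there is no such round, take $s=0$, where $S_0=0$ and $E_0=0$. The levels $\rho_{s+1},\ldots,\rho_t$ double at each step, so their sum is at most $2\rho_t$. Adding the increments in (\ref{inc}) proves the claim.

{\bf Part 2: The level is bounded.} Suppose that $\rho_t=\rho\ge2$ exactly for $t_0\le t\le t_2$, and that $\rho_{t_2+1}=2\rho$. The test in Step 6 then succeeds in round $t_2$ for an agent of level $\rho$, so
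\begin{equation}
\psi(S_{t_2})>\rho^3-C\qquad\text{or}\qquad E_{t_2}>\rho^4-C\rho^2. \label{fire}
\end{equation}
We show that, when $\rho$ exceeds a sufficiently large constant,
\begin{equation}
\psi(S_{t_2})\le\rho^3/8+C\rho^2\qquad\text{and}\qquad E_{t_2}\le\rho^4/16+C\rho^3. \label{goal}
\end{equation}
For large $\rho$ this contradicts (\ref{fire}).

Put $t_1:=t_0+\Delta+\rho$. By (\ref{apriori}) at time $t_0-1$, where the level is $\rho/2$, and by (\ref{inc}),
\begin{equation}
\psi(S_t)\le\rho^3/8+C\rho,\qquad E_t\le\rho^4/16+C\rho^2\qquad\text{for }t_0\le t\le\min\{t_1,t_2\}. \label{start}
\end{equation}
We may thus assume $t_2>t_1$. In rounds $t_0+\Delta,\ldots,t_2$ all agents have level $\rho$. Let $J:=\{t_1+1,\ldots,t_2\}$. Call a round $t\in J$
\begin{itemize}
\item {\em quiet} if no alarm is raised in rounds $t-\rho,\ldots,t-1$;
\item {\em full} if an alarm is raised in one of the rounds $t-\rho,\ldots,t-\Delta$;
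\item {\em mixed} otherwise.
\end{itemize}

In a quiet round no agent repays, so $\psi(S_t)\le\psi(S_{t-1})+\psi(\bar g_t)$.

In a full round every agent repays. The alarm was raised at level $\rho$ at most $\rho$ rounds earlier, so $\psi(S_{t-1})\ge\rho^2-C\rho\ge\rho^2/2$. By (\ref{dir2}) and (\ref{track}), each $\dir(\hat S_{i,t-1})$ is within $C/\rho^2$ of $\dir(S_{t-1})$. Since $g$ is separable, Lemma \ref{l3} gives $\dir(S_{t-1})^\top g(x_t)\le-\varepsilon+C/\rho$. As $S_t=S_{t-1}+g(x_t)/N$, (\ref{dir2}) yields $\psi(S_t)\le\psi(S_{t-1})-\varepsilon/(2N)$ for large $\rho$.

In a mixed round $t$, $\psi(S_t)$ grows by at most $C$. An alarm was raised in one of the rounds $t-\Delta+1,\ldots,t-1$, so all rounds of $J$ from $t+\Delta$ to $t+\rho-\Delta$ are full. Given a subinterval of $J$, cover its mixed rounds greedily by disjoint windows $\{t,\ldots,t+\rho-\Delta\}$ with $t$ mixed. Each window has at most $\Delta$ mixed rounds, and each window but the last has at least $\rho-2\Delta$ full rounds of the subinterval. The numbers of mixed and full rounds in the subinterval therefore satisfy
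\[
n_{\rm mixed}\le\Delta+\frac{\Delta}{\rho-2\Delta}\,n_{\rm full}.
\]

Let $n(p,q)$ be the number of rounds in $\{p+1,\ldots,q\}$ that are not quiet. Combining the three cases, for large $\rho$ and $t_1\le p\le q\le t_2$,
\begin{equation}
\psi(S_q)\le\psi(S_p)+\sum_{p<t\le q,\ t\text{ quiet}}\psi(\bar g_t)-\frac{\varepsilon}{4N}n(p,q)+C. \label{drift}
\end{equation}
Take $q=t_2$, and let $p$ be the last quiet round, or $p=t_1$ if there is none. In the first case no alarm is raised in round $p-1$, so $\psi(S_p)\le\rho^2+C$. In the second case (\ref{start}) applies. This proves the first half of (\ref{goal}). Taking $p=t_1$ instead gives
\begin{equation}
n(t_1,t_2)\le C\Big(\rho^3+\sum_{t\in J}\psi(\bar g_t)\Big). \label{count}
\end{equation}

To bound $E_{t_2}$, let $W:=\sum_{t\in J}\sum_i\sigma_{i,t}$. No learner is restarted in $J$, so (\ref{slow}) gives $\sum_{t\in J}\sum_i\|z_{i,t}-z_{i,t-1}\|\le C(1+W)$. Apply Lemma \ref{l1} to the signals $g_i(z_{i,t})$ and sum over $J$. The increments up to time $t_1$ are bounded and are discounted geometrically, so they contribute at most $C$. Hence
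\[
\sum_{t\in J}\sum_i\|\hat g_{i,t-1}-\bar g_t\|\le C(1+W).
\]
Using (\ref{abel}) with $u_{i,t}=z_{i,t}$, and then (\ref{dir1}), we obtain
\[
\sum_{t\in J}\sum_i\mu_{i,t}^\top g_i(z_{i,t})
\ge\rho\sum_{t\in J}\sum_i\dir(\hat g_{i,t-1})^\top\bar g_t-C\rho(1+W)
\ge N\rho\sum_{t\in J}\psi(\bar g_t)-C\rho(1+W).
\]
The term $c_{i,t}^\top(x_{i,t}-z_{i,t})$ of $\phi_{i,t}$ is bounded, and it vanishes in quiet rounds. Together with (\ref{count}), this gives
\[
N(E_{t_2}-E_{t_1})\le C\rho^3+(C-N\rho)\sum_{t\in J}\psi(\bar g_t)+(C\rho-\rho^2)W\le C\rho^3
\]
for large $\rho$. In view of (\ref{start}), the second half of (\ref{goal}) follows. Thus $\rho_t\le C$ for all $t$.

{\bf Part 3: Violation and regret.} By Part 2 and (\ref{apriori}), $Reg^c(T)=N\psi(S_T)\le C$ and $E_T\le C$. By convexity and $\mu_{i,t}\ge0$,
\[
f_{i,t}(x_{i,t})-f_{i,t}(u_{i,t})\le c_{i,t}^\top(x_{i,t}-u_{i,t})
\le\phi_{i,t}+\rho_{i,t}\big(\ell_{i,t}^\top(z_{i,t}-u_{i,t})+\rho_{i,t}\sigma_{i,t}\big)+\mu_{i,t}^\top g_i(u_{i,t}).
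\]
Sum over $i\in[N]$ and $t\le T$. The first terms add up to $NE_T\le C$. Each agent starts at most $C$ learners, and the step count of a learner never exceeds the round number. So the second terms add up to at most $C\mathcal R_T^\gamma(u)$ by (\ref{learn}). By (\ref{abel}) and $\bar\nu_t^\top g(u_t)\le0$, the third terms add up to at most $C(1+P_T(u))$. Now (\ref{PR}) completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{t2}}

Parts 1--3 concern one run. An iteration goes beyond Step 1 only if all $\bar c_i^k$ used so far have norm at most $1$. As $\|s_i^k\|\le1$, Lemma \ref{l2} applies with $G=5$. Note that $b^1\ge0$, because $\bar v_0^1=\beta\mathbf 1$ and every entry of $\bar v_i^1$ is at least $-\max_{X_i}\|g_i\|$. Hence $b^k$ is nonnegative and nonincreasing.

{\bf Part 1: The iteration is well defined.} We show by induction that
\begin{equation}
\mu^k>0,\qquad\|h^k\|_{H^k}=\|r^k\|_{(H^k)^{-1}}\le\delta. \label{inv}
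\end{equation}
This holds for $k=1$, where $r^1=0$. Assume it for $k$. Then $\sum_{i=0}^N\|h^k\|^2_{\Sigma_i^k}\le\delta^2$. The term $i=0$ gives $|\{h^k\}_l|\le\delta\{\mu^k\}_l$, so $\mu^{k+1}>0$. Since $1/\tau^k=K^{-1}\min_i(1/\sigma_i^k)$, (\ref{slow}) shows that, for $i\in[N]$ and $v\in\Omega_i$,
\[
\Big|\frac{d_i(z_i^{k+1},v)}{\tau^{k+1}}-\frac{d_i(z_i^k,v)}{\tau^k}\Big|
\le\frac{\|z_i^{k+1}-z_i^k\|}{\tau^k}+D\Big|\frac1{\tau^{k+1}}-\frac1{\tau^k}\Big|
\le\frac{25D^2}K=\frac{\delta^2}N.
\]
For $i=0$ the left side is zero. Put $e_i:=\bar v_i^{k+1}-\bar v_i^k+\Sigma_i^kh^k$. Lemma \ref{l4}(d) gives
\[
\sum_{i=0}^N\|e_i\|_{(\Sigma_i^k)^{-1}}\le2C_1\delta^2,\qquad H^{k+1}\succeq H^k/2.
\]
By Step 3, $r^{k+1}=\sum_{i=0}^Ne_i+b^k-b^{k+1}$ and $\|b^k-b^{k+1}\|_{(\Sigma_0^k)^{-1}}\le\delta^2$. Since $H^k\succeq\Sigma_i^k$ for every $i$,
\[
\|r^{k+1}\|_{(H^{k+1})^{-1}}\le\sqrt2\,(2C_1+1)\delta^2\le\delta,
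\]
which proves (\ref{inv}).

By Lemma \ref{l4}(c), the set in Step 4 is nonempty and $\|x_i^k-z_i^k\|\le2\bar d_i^k$, where $\bar d_i^k$ is the quantity $\bar d$ of agent $i$ in iteration $k$. The budgets $\bar v_i^k-\Sigma_i^kh^k$, $i=0,\ldots,N$, add up to $b^k$, and that of agent $0$ lies in $\Omega_0=\R^m_+$. Therefore
\begin{equation}
g(x^k)\le b^k. \label{feas}
\end{equation}
Next, (\ref{inv}) and Lemma \ref{l4}(b) give
\[
\tau^k|(\mu^k)^\top r^k|\le\delta\sum_{i=0}^N\tau^k\|\mu^k\|_{\Sigma_i^k}\le\frac12\sum_{i=0}^N(m\tau^k+\bar d_i^k).
\]
Sum Lemma \ref{l4}(a) over $i=0,\ldots,N$, and use $\sum_i\bar v_i^k=b^k+r^k$ and $\frac32(N+1)\le3N$. For every $x\in X$, this yields
\begin{equation}
\sum_{i=1}^N(s_i^k)^\top(z_i^k-x_i)\ge\frac14\sum_{i=1}^N\|x_i^k-z_i^k\|+\tau^k(\mu^k)^\top\big(b^k-g(x)\big)-3Nm\tau^k. \label{key}
\end{equation}

{\bf Part 2: Decay of $b^k$.} Fix $x\in\mathcal X$, so that $b^k-g(x)\ge0$. The left side of (\ref{key}) is at most $D$, and $\tau^k\ge K/\sqrt k\ge D/\sqrt k$. Hence $(\mu^k)^\top(b^k-g(x))\le4Nm\sqrt k$, and so
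\[
\{b^k-g(x)\}_l\le4Nm\sqrt k\,\{\bar v_0^k\}_l\qquad\text{for every }l.
\]
For $k=1$ the right side is $4Nm\beta$. Put $c:=\delta^2/(4Nm^{3/2})$. If $\{b^{k+1}\}_l>0$, Step 3 now gives $\{b^{k+1}-g(x)\}_l\le(1-c/\sqrt k)\{b^k-g(x)\}_l$. Since $\sum_{j<k}j^{-1/2}\ge\sqrt{k-1}$, we conclude that
\begin{equation}
b^k\le\big[g(x)+4Nm\beta e^{-c\sqrt{k-1}}\mathbf 1\big]_+\qquad\text{for all }x\in\mathcal X. \label{decay}
\end{equation}
In particular, $\sum_k\|b^k\|\le4Nm^{3/2}\beta(1+2/c^2)$. If $\{g(x)\}_l=-\epsilon<0$, then $\{b^k\}_l=0$ as soon as $k\ge1+c^{-2}\ln^2(4Nm\beta/\epsilon)$.

{\bf Part 3: Regret of a run.} Call block $k\ge1$ {\em good} if $x^k$ is played throughout it and all subgradients observed in it have norm at most $F$. Suppose that blocks $1,\ldots,n$ are good and end by round $T$. Let $u^k$ be the benchmark in the first round of block $k$. By convexity, the regret in these blocks is at most $LF(\Theta+P_T(u))$, where
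\[
\Theta:=\sum_{k=1}^n\sum_{i=1}^N(\bar c_i^k)^\top(x_i^k-u_i^k)
\le\sum_{k=1}^n\Big(\sum_{i=1}^N(\bar c_i^k+4s_i^k)^\top(z_i^k-u_i^k)+12Nm\tau^k\Big).
\]
The inequality uses $\|\bar c_i^k\|\le1$ and (\ref{key}) with $x=u^k$. By (\ref{slow}), $\sum_i\|z_i^{k+1}-z_i^k\|\le\tau^k$, so summation by parts gives
\[
\sum_{k=1}^n\sum_{i=1}^N(\bar c_i^k-\bar c_i^{k-1})^\top(z_i^k-u_i^k)\le D+P_T(u)+\sum_{k=1}^n\tau^k.
\]
Recall that $\ell_i^k=\bar c_i^{k-1}+4s_i^k$ and $\tau^k\le K\sum_i\sigma_i^k$. With $\lambda=13NmK$, it follows that
\[
\Theta\le D+P_T(u)+\sum_{i=1}^N\sum_{k=1}^n\big((\ell_i^k)^\top(z_i^k-u_i^k)+\lambda\sigma_i^k\big)
\le D+P_T(u)+25C_0N\lambda D^2\,\mathcal R_T^\gamma(u).
\]
Here we used (\ref{learn}), together with the fact that every round $t$ of block $k$ satisfies $t\ge k$. By (\ref{PR}), the regret in these blocks is at most $LF\,\mathcal R_T^\gamma(u)$ times a polynomial in $N,m,D$.

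{\bf Part 4: Combining the runs.} Three laps take at most $3N\Delta$ rounds, so $L$ is doubled only while $L\le3N\Delta$. Likewise, $F$ is doubled only while $F<C_f$. Thus $L\le6N\Delta$ and $F\le1+2C_f$, and there are at most $1+\log_2(6N\Delta)+\log_2(1+2C_f)$ runs.

In a run that never ends, all blocks $k\ge1$ are good. Suppose that a run ends during iteration $k$. The earlier iterations were completed on time and without a report. Iteration $k-1$, if there is one, was launched in block $k-2$, so blocks $1,\ldots,k-3$ are good. The other rounds of the run lie in block $0$, in block $k-2$, or in the at most $3N\Delta+1$ rounds spent on iteration $k$.

Set aside these other rounds, the $O(N\Delta)$ rounds before the first run, and the block cut by the horizon $T$. This is $O(N\Delta)$ rounds per run, and each contributes at most $C_fD$ to the regret and at most $\beta$ to $Reg^h(T)$. In the remaining rounds, Part 3 bounds the regret of each run. By (\ref{feas}) and Part 2, each run adds at most $L\sum_k\|b^k\|$ to $Reg^h(T)$ in those rounds, and violates the $l$-th constraint only in blocks with $\{b^k\}_l>0$. Summing over the runs proves all assertions. \hfill$\square$

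\subsection{Proof of Lemma \ref{l2}}

Consider the epoch that starts at $n$, and put $\bar\eta_t:=\sum_jp_{j,t}\eta_j\in[n^{-1/2},1]$. The bounds on $\sigma_t$ are immediate. For fixed $t$, the losses $\ell_t^\top\zeta_{j,t}+\lambda\eta_j$ lie in an interval of length $GD+\lambda\le2GD\lambda$. Hence, with $\omega:=2GD/\sqrt n$, the ratios $p_{j,t+1}/p_{j,t}$ and $\bar\eta_{t+1}/\bar\eta_t$ lie in $[e^{-\omega},e^\omega]$. Consecutive weight vectors are then at total variation distance at most $1-e^{-\omega}\le\omega$, and
\[
\|z_{t+1}-z_t\|\le G\bar\eta_t+D\omega\le3GD^2\sigma_t,\qquad
\Big|\frac1{\bar\eta_{t+1}}-\frac1{\bar\eta_t}\Big|\le\sqrt n(1-e^{-\omega})\le2GD.
\]
As $1/\sigma_t=\min\{1/\bar\eta_t,\,t-n+1,\,2n-t\}$, this proves (\ref{slow}) inside an epoch. Between two epochs, (\ref{slow}) holds because $\sigma_t=1$ in the first and last step of every epoch.

For (\ref{learn}), let the sums below run over the steps $t\le T$ of the epoch, and let $P_{(n)}\le D(n-1)$ be the path length of $u$ within these steps. As in \cite{zinkevich}, summing the inequalities
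\[
2\eta_j\ell_t^\top(\zeta_{j,t}-u_t)\le\|\zeta_{j,t}-u_t\|^2-\|\zeta_{j,t+1}-u_t\|^2+\eta_j^2G^2
\]
gives $\sum_t\ell_t^\top(\zeta_{j,t}-u_t)\le(D^2+2DP_{(n)})/(2\eta_j)+\eta_jG^2n/2$. Over at most $n$ steps, exponential weights with rate $\varrho$ and losses of range $B$ have regret at most $\varrho^{-1}\ln(1/p)+\varrho nB^2/8$ against an expert of prior weight $p$ \cite[Chapter 2]{cbl}. Here $p_{j,n}\ge2^{-j-1}$, so for every admissible $j$,
\[
\sum_t\big(\ell_t^\top(z_t-u_t)+\lambda\bar\eta_t\big)\le\lambda\sqrt n\,(j+1+G^2D^2)+\frac{D^2+2DP_{(n)}}{2\eta_j}+(G^2+\lambda)\eta_jn.
\]
Choose $j$ with $2^j\le\sqrt{1+P_{(n)}/D}<2^{j+1}$. It is admissible because $1+P_{(n)}/D\le n$. The right side is then at most $6\lambda G^2D^2\sqrt{n(1+P_{(n)})}$. Also, $\sum_t(\sigma_t-\bar\eta_t)\le2(1+\ln n)\le4\sqrt n$. Finally, summing over the powers of two $n\le T$, one has $\sum_n\sqrt n\le4\sqrt T$ and
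\[
\sum_n\sqrt{nP_{(n)}}\le\Big(\sum_nn^{1-\gamma}\Big)^{1/2}\Big(\sum_nn^\gamma P_{(n)}\Big)^{1/2}\le\Big(\frac{2T^{1-\gamma}}{1-\gamma}V_T^\gamma(u)\Big)^{1/2}.
\]
This proves (\ref{learn}). \hfill$\square$

\subsection{Proof of Lemma \ref{l3}}

Let $I$ be the set of entries of $g$ that vanish at $x^\circ$. They are affine, so $g_I(x)=A(x-x^\circ)$ for a matrix $A$. Let $\mathcal L$ be the span of $X-x^\circ$. Then $S_I=Ad$ for some $d\in\mathcal L$. Hoffman's bound on $\mathcal L$ gives $d'\in\mathcal L$ with $Ad'\le0$ and $\|d'-d\|\le C_A\psi(S)$. If $I$ is empty, take $d=d'=0$. Put
\[
x':=x^\circ+\varepsilon\,\frac{d'-d}{\psi(S)}.
\]
Then $g_I(x')\le-\varepsilon S_I/\psi(S)$ and $\|x'-x^\circ\|\le\varepsilon C_A$. Choose $\varepsilon>0$, independently of $S$, so small that this distance forces $x'\in X$ and $\{g(x')\}_l\le-\varepsilon$ for $l\notin I$. Since $\{S\}_l\le\psi(S)$, it follows that $g(x')\le-\varepsilon S/\psi(S)$. Taking the inner product with $\dir(S)\ge0$ proves the lemma. \hfill$\square$

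\subsection{Proof of Lemma \ref{l4}}

Drop the index $i$, and let $\E$ denote expectation over $v\sim\pi$. By Pr\'ekopa's theorem, (\ref{mom}) applies to $q^\top(v-\bar v)/\|q\|_\Sigma$ for every $q\ne0$. In particular,
\begin{equation}
\E|q^\top(v-\bar v)|\ge c_0\|q\|_\Sigma. \label{l1l2}
\end{equation}
It suffices to prove each part for all sufficiently large absolute constants $C_1$.

(a) The function $-\tau\ln Z$ is $1$-Lipschitz because each $d(\cdot,v)$ is, so $\|s\|\le1$. For $\theta\in(0,1)$, put $z_\theta:=z+\theta(u-z)$ and $v_\theta:=v+\theta(g(u)-v)$. Joint convexity and $d(u,g(u))=0$ give $d(z_\theta,v_\theta)\le(1-\theta)d(z,v)$. Substituting $v_\theta$ for the variable of integration yields
\[
Z(z_\theta)\ge(1-\theta)^mZ(z)\,\E\exp\Big(\theta\big[\mu^\top(v-g(u))+d(z,v)/\tau\big]\Big).
\]
By the subgradient inequality and Jensen's inequality,
\[
\theta s^\top(z-u)\ge\tau\ln\frac{Z(z_\theta)}{Z(z)}\ge m\tau\ln(1-\theta)+\theta\big[\tau\mu^\top(\bar v-g(u))+\bar d\big].
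\]
Divide by $\theta$ and let $\theta\to0$.

(b) The function $U(v):=\mu^\top v+d(z,v)/\tau$ is convex and bounded below. For $v^\circ\in\Omega$, the substitution $v\mapsto v+\theta(v^\circ-v)$ with $z$ fixed gives $1\ge(1-\theta)^m\E e^{\theta(U(v)-U(v^\circ))}$. As in (a), this implies $\E U-U(v^\circ)\le m$. With $U_*:=\inf U$, we get $\E|U-U_*|\le m$, and hence $\E|\mu^\top v-U_*|\le m+\bar d/\tau$. Thus $\E|\mu^\top(v-\bar v)|\le2(m+\bar d/\tau)$, and (\ref{l1l2}) gives the claim.

(c) Consider the set of vectors $\E[\omega(v)(v-\bar v)]$, where $\omega$ is measurable and $|\omega|\le1/2$. It is convex, and its support function is $\frac12\E|q^\top(v-\bar v)|\ge\frac{c_0}2\|q\|_\Sigma$. It therefore contains every $y$ with $\|y\|_{\Sigma^{-1}}<c_0/2$. For $C_1>2/c_0$ this includes $y=-\Sigma h$. With the corresponding $\omega$, the function $w:=1+\omega-\E\omega$ satisfies $0\le w\le2$, $\E w=1$ and $\E[wv]=\bar v-\Sigma h$. Jensen's inequality for the density $w\pi$ gives
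\[
d(z,\bar v-\Sigma h)\le\E[w(v)d(z,v)]\le2\bar d.
\]

(d) After an affine change of variables, we may assume that $\bar v=0$ and $\Sigma=I$. The new density is $\pi W/\E W$, where $W=e^{-h^\top v-\chi(v)}$ and $|\chi|\le\kappa$. Let $C$ denote absolute constants, and let $C_1\ge4$. The remainder $R:=W-1+h^\top v$ satisfies
\[
|R|\le\big(2\kappa+(h^\top v)^2\big)e^{|h^\top v|},
\]
so $(\E R^2)^{1/2}\le C(\|h\|^2+\kappa)$ by (\ref{mom}). For large $C_1$ we have $\E W=1+\E R\ge1/2$, and therefore
\[
\frac W{\E W}=1-h^\top v+R',\qquad R':=\frac{R-(1-h^\top v)\E R}{1+\E R},\qquad(\E R'^2)^{1/2}\le C(\|h\|^2+\kappa).
\]
For every unit vector $q$, it follows that $q^\top(\bar v'+h)=\E[(q^\top v)R']\le C(\|h\|^2+\kappa)$, which is the first claim. By the Cauchy-Schwarz inequality and (\ref{mom}),
\[
q^\top\Sigma'q=1+\E\big[(q^\top v)^2(R'-h^\top v)\big]-(q^\top\bar v')^2\ge1-C(\|h\|+\kappa)\ge\frac12
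\]
for large $C_1$, which is the second claim. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{zinkevich} M. Zinkevich, ``Online convex programming and generalized infinitesimal gradient ascent,'' in \emph{Proc. ICML}, 2003.

\bibitem{ader} L. Zhang, S. Lu, and Z.-H. Zhou, ``Adaptive online learning in dynamic environments,'' in \emph{Proc. NeurIPS}, 2018.

\bibitem{zhao} Y. Zhao, S. Qiu, and J. Liu, ``Proximal online gradient is optimum for dynamic regret: A general lower bound,'' arXiv:1810.03594.

\bibitem{yu} H. Yu and M. J. Neely, ``A low complexity algorithm with $O(\sqrt T)$ regret and $O(1)$ constraint violations for online convex optimization with long term constraints,'' \emph{J. Mach. Learn. Res.}, vol. 21, 2020.

\bibitem{guo} H. Guo, X. Liu, H. Wei, and L. Ying, ``Online convex optimization with hard constraints: Towards the best of two worlds and beyond,'' in \emph{Proc. NeurIPS}, 2022.

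\bibitem{polyak} S. Hutchinson and M. Alizadeh, ``Constrained online convex optimization with Polyak feasibility steps,'' arXiv:2502.13112.

\bibitem{yi21} X. Yi, X. Li, T. Yang, L. Xie, T. Chai, and K. H. Johansson, ``Regret and cumulative constraint violation analysis for online convex optimization with long term constraints,'' in \emph{Proc. ICML}, 2021.

\bibitem{lee} S. Lee and M. M. Zavlanos, ``On the sublinear regret of distributed primal-dual algorithms for online constrained optimization,'' arXiv:1705.11128.

\bibitem{li} X. Li, X. Yi, and L. Xie, ``Distributed online optimization for multi-agent networks with coupled inequality constraints,'' \emph{IEEE Trans. Autom. Control}, vol. 66, pp. 3575--3591, 2021; arXiv:1805.05573.

\bibitem{dust} D. Wang, D. Zhu, K. C. Sou, and J. Lu, ``Distributed online optimization with coupled inequality constraints over unbalanced directed networks,'' arXiv:2309.01509.

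\bibitem{yi20} X. Yi, X. Li, L. Xie, and K. H. Johansson, ``Distributed online convex optimization with time-varying coupled inequality constraints,'' \emph{IEEE Trans. Signal Process.}, vol. 68, pp. 731--746, 2020.

\bibitem{pan} Z. Pan, H. Lei, F. Zuo, Z. Bian, and T. Li, ``Distributed online convex optimization with nonseparable costs and constraints,'' \emph{IEEE Control Syst. Lett.}, vol. 10, pp. 391--396, 2026.

\bibitem{hoffman} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol. 49, pp. 263--265, 1952.

\bibitem{prekopa} A. Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol. 34, pp. 335--343, 1973.

\bibitem{lv} L. Lov\'asz and S. Vempala, ``The geometry of logconcave functions and sampling algorithms,'' \emph{Random Struct. Algorithms}, vol. 30, pp. 307--358, 2007.

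\bibitem{sader} L. Zhang, W. Jiang, S. Lu, and T. Yang, ``Revisiting smoothed online learning,'' in \emph{Proc. NeurIPS}, 2021.

\bibitem{scream} P. Zhao, Y.-X. Wang, and Z.-H. Zhou, ``Non-stationary online learning with memory and non-stochastic control,'' in \emph{Proc. AISTATS}, 2022.

\bibitem{blackwell} D. Blackwell, ``An analog of the minimax theorem for vector payoffs,'' \emph{Pacific J. Math.}, vol. 6, pp. 1--8, 1956.

\bibitem{co} A. Cutkosky and F. Orabona, ``Black-box reductions for parameter-free online learning in Banach spaces,'' in \emph{Proc. COLT}, 2018.

\bibitem{ns} I. Necoara and J. A. K. Suykens, ``An interior-point Lagrangian decomposition method for separable convex optimization,'' arXiv:1302.3136.

\bibitem{tran} Q. Tran Dinh, I. Necoara, C. Savorgnan, and M. Diehl, ``An inexact perturbed path-following method for Lagrangian decomposition in large-scale separable convex optimization,'' arXiv:1109.3323.

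\bibitem{wu} X. Wu, S. Magn\'usson, and M. Johansson, ``Distributed safe resource allocation using barrier functions,'' \emph{Automatica}, vol. 153, 2023.

\bibitem{be} S. Bubeck and R. Eldan, ``The entropic barrier: A simple and optimal universal self-concordant barrier,'' in \emph{Proc. COLT}, 2015.

\bibitem{dls} C. Dwork, N. Lynch, and L. Stockmeyer, ``Consensus in the presence of partial synchrony,'' \emph{J. ACM}, vol. 35, pp. 288--323, 1988.

\bibitem{no} A. Nedi\'c and A. Olshevsky, ``Distributed optimization over time-varying directed graphs,'' \emph{IEEE Trans. Autom. Control}, vol. 60, pp. 601--615, 2015.

\bibitem{cbl} N. Cesa-Bianchi and G. Lugosi, \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
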